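# Scrambling in the Dicke model without a Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladder diagrams suggest that thermal out-of-time-ordered correlators (OTOCs) of the Dicke model grow exponentially near the super-radiant transition. We determine their large-$N$ behavior, with error bounds, in the Gibbs state of all $N$ spins. Single spins never scramble: up to logarithms, their OTOC is $O(N^{-2})$ for all times in both phases and $O(N^{-1})$ at the critical point. The boson OTOC stays harmonic for times up to almost $N$ in the normal phase and almost $\sqrt N$ in the super-radiant phase. In a window of width $N^{-1/2}$ around the critical coupling it converges to an explicit scaling function, which grows as $\exp[\kappa(t^4/N)^{1/3}]$. We compute $\kappa$ and prove that this growth amplifies the OTOC by a power of $N$ but ends before saturation.

## I. Introduction

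The growth of OTOCs is a standard diagnostic of quantum chaos [1,2]. When the growth is exponential, its rate $\lambda_L$ is called the scrambling rate. At finite temperature there are now rigorous lower bounds on the scrambling time [3], but the growth law itself is usually obtained by resumming diagrams.

The Dicke model (DM) of $N$ spins coupled to one boson [4] is a natural test case. It has a thermal phase transition [5] and well-known signatures of chaos [6]. Most studies of its OTOCs work at fixed total spin [7]. Alavirad and Lavasani [8] treated the full Gibbs state. They summed ladder diagrams at leading order in $1/N$ and solved numerically for $\lambda_L$, which they found to be largest near the critical point and to decrease with $N$. Later numerics including all spin sectors also reported initial exponential behavior [9].

Two further ideas are important here. Xu, Scaffidi and Cao showed that a saddle with instability exponent $\lambda$ contributes $e^{\lambda t}$ to an OTOC, even without chaos [10]. Qi, Scaffidi and Cao showed that averaging such growth over a fluctuating total spin makes it super-exponential [11] (see also [12]). Their mechanism gives the power $t^{4/3}$ whenever $\lambda$ is the square root of a Gaussian variable. They work at infinite temperature with a non-extensive Hamiltonian and take $N\to\infty$ first. At finite $N$ they observe numerically that the growth ends early.

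In this article we replace the ladder approximation by estimates for the exact dynamics. We show that there is no Lyapunov regime in either phase. At the critical point we prove that the mechanism of Ref. [11] operates in an extensive model at finite temperature. We obtain its time scale, its scaling function and its exact growth constant. The estimates hold long enough to give a sharp amplification time of order $N^{1/4}(\log N)^{3/4}$ and to prove that the growth ends early.

Section II defines the model, and Section III gives equilibrium bounds. Sections IV and V derive effective equations away from and near the critical point. Section VI develops the rules that Section VII uses to calculate the OTOCs. The results are collected in Section VIII, and Section IX concludes.

## II. Model

Up to a constant, the DM Hamiltonian is
$$H=\frac{\omega_0}{4}(\phi^2+\Pi^2)+\omega_zS^z+2gX\phi .\tag{1}$$
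Here $\phi=a+a^\dagger$, $\Pi=i(a^\dagger-a)$, and $\mathbf S=\sum_k\boldsymbol\sigma_k$ is a sum of $N$ spin-$1/2$ operators. We set $X=S^x/\sqrt N$ and $Y=S^y/\sqrt N$. The state is $\rho\propto e^{-\beta H}$, and $\beta,\omega_0,\omega_z>0$ are fixed. Define
$$m_0=\tfrac12\tanh(\beta\omega_z/2),\qquad m_c=\frac{\omega_0\omega_z}{8g^2}.$$
The critical coupling $g_c$ is given by $m_c=m_0$. We consider three regimes, each with a reference spin length $Nm_*$.

* **(N)** The normal phase: $0<g<g_c$ is fixed, and $m_*=m_0$.
* **(S)** The super-radiant phase: $g>g_c$ is fixed, and $m_*>m_c$ solves $2m_*=\tanh(\beta\omega_zm_*/2m_c)$.
* **(C)** The critical window: $m_c=m_0-s/\sqrt N$ with $s$ fixed, and $m_*=m_c$.

Let $\cos\theta=\min(1,m_c/m_*)$ and $\sin\theta\ge0$. The spin component along the mean field is
$$\tilde\sigma_k=\boldsymbol\sigma_k\cdot\mathbf n,\qquad \mathbf n=(\sin\theta\,\mathrm{sgn}\,\phi,\,0,\,\cos\theta).$$
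It equals $\sigma^z_k$ in (N) and (C). In (S) it is the rotated spin of Ref. [8] in each of the two wells.

In terms of Schatten norms, define
$$\|B\|_\beta=\|\rho^{1/4}B\rho^{1/4}\|_2,\qquad \|B\|_*=\max\big(\|B\rho^{1/4}\|_4,\|\rho^{1/4}B\|_4\big).$$
The regulated OTOCs of Ref. [8] are then
$$\mathcal C_\phi(t)=\|[\phi(t),\phi]\|_\beta^2,\qquad \mathcal C_\sigma(t)=\frac1{N^2}\sum_{k,l}\|[\tilde\sigma_k(t),\tilde\sigma_l]\|_\beta^2 .$$
Both norms are invariant under time evolution. The Hölder and Cauchy–Schwarz inequalities give
$$\|B_1B_2\|_\beta\le\|B_1\|_*\|B_2\|_*,\qquad \|B\|_\beta,\ |\langle B\rangle|\le\|B\|_*,\qquad \|B\rho^{1/4}\|_4^4\le\langle(B^\dagger B)^2\rangle.\tag{2}$$

Constants $c,C>0$ are independent of $N$ and $t$, and $N$ is large. We write $x\lesssim y$ for $x\le C(\log N)^Cy$, and $\dot B=i[H,B]$. Operator identities are understood on Schwartz wave functions. These include the eigenvectors of $H$ and are preserved by the dynamics.

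## III. Sum-of-squares representation of the Hamiltonian

For any $\bar m\in(0,m_c]$ set
$$\mu=\frac{\omega_z}{2\bar m},\qquad w=\omega_0\phi+4gX,\qquad \zeta=\frac{S^z+N\bar m}{\sqrt N}.$$
Expanding the squares shows that
$$K\equiv H+\mu\Big(\frac{\mathbf S^2}N+N\bar m^2\Big)=\frac{\omega_0}4\Pi^2+\frac{w^2}{4\omega_0}+\Big(\mu-\frac{4g^2}{\omega_0}\Big)X^2+\mu(Y^2+\zeta^2).\tag{3}$$
All coefficients on the right are nonnegative, and $K$ commutes with $H$.

Let $P(j)$ be the thermal probability of total spin $j=Nm$, and let $\rho_j$ be the Gibbs state on one copy of that sector. Then $\mathcal C_\phi=\sum_jP(j)\,\mathcal C_j$, where $\mathcal C_j$ is computed with $\rho_j$. The classical ground-state energy per spin is
$$E_0(m)=\begin{cases}-\omega_zm,&m\le m_c,\\ -\omega_z(m^2+m_c^2)/2m_c,&m\ge m_c.\end{cases}$$
A product of coherent states has energy $NE_0+\omega_0/2$. Conversely, Eq. (3) with $\bar m=\min(m,m_c)$ bounds $H$ below by $NE_0-C$ plus a displaced oscillator of frequency $\omega_0$. (The case $m=0$ is immediate.) Hence
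$$c\le \mathrm{Tr}_j\,e^{-\beta'(H-NE_0)}\le CN\qquad\text{for }\beta'=\beta,\ \beta/2 .\tag{4}$$

The sector has multiplicity
$$d_j=\binom N{N/2+j}\frac{2j+1}{N/2+j+1}.$$
Thus $P(j)\propto e^{-Nf(m)+O(\log N)}$, where
$$f'(m)=2\,\mathrm{artanh}(2m)-\beta\omega_z\max(1,m/m_c).$$
The ratio $f'(m)/m$ has positive slope, so $f$ has a unique minimum and grows at least quadratically away from it. The minimum is at $m_*$ in (N) and (S), and within $O(N^{-1/2})$ of $m_*$ in (C). Therefore
$$P(j)\le N^Ce^{-cr^2},\qquad r=\sqrt N(m-m_*).\tag{5}$$

From now on $\bar m=\min(m_*,m_c)$. The formula for $E_0$ gives $K\le H-NE_0+\mu r^2+C$. Equation (4) gives $\langle e^{\beta(H-NE_0)/2}\rangle_j\le CN$. Together these imply
$$\langle K^d\rangle_j\le C_d(\log N+r^2)^d.\tag{6}$$

Set $\xi=\phi$ in (N), $\xi=N^{-1/4}\phi$ in (C), and $\xi=N^{-1/2}\phi$ in (S). We call $1,\xi,\Pi,w,Y,\zeta$ the *generators*. They span a Lie algebra with bounded structure constants, because $[\phi,\Pi]=2i$ and
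$$[w,Y]=4ig\Big(\frac\zeta{\sqrt N}-\bar m\Big),\qquad[\zeta,w]=\frac{4igY}{\sqrt N},\qquad[Y,\zeta]=\frac{iX}{\sqrt N}.\tag{7}$$
A *polynomial* will mean a polynomial in the generators and $r$ whose degree and coefficients are bounded in $N$.

The square of every generator is at most $C(1+r^2+K)$. By Eq. (3), only $\xi$ needs checking, and for this it suffices to bound $X$. In (N), $X^2$ appears in Eq. (3) with a positive coefficient. In (S) we use $|X|\le\sqrt N/2$. In (C), the inequality $NX^2\le j+2j(j+S^z)$ gives $X^2/\sqrt N\le1+r+\zeta$.

Higher moments follow by Nelson's commutator argument [13]. Let $K\psi=E\psi$ with $\|\psi\|=1$. Let $M_d$ be the largest value of $\|B\psi\|$ over monomials $B$ in the generators of degree at most $d$. Since $[K,B]$ has degree at most $d+1$,
$$M_{d+1}^2\le C\max_B\langle B\psi,(1+r^2+K)B\psi\rangle\le C(1+r^2+E)M_d^2+C_dM_dM_{d+1}.$$
Hence $M_d\le C_d(1+r^2+E)^{d/2}$. By Eqs. (2) and (6), every polynomial obeys
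$$\|B\|_*\le C(\log N+r^2)^C\quad\text{in the state }\rho_j.\tag{8}$$
By Eq. (5), it also obeys $\|B\|_*\lesssim1$ in the full state $\rho$.

Call a sector *typical* if $|r|\le R_0\sqrt{\log N}$. Every sector has $\mathcal C_j\le4\|\phi\|_*^4\le N^C$. For a large enough constant $R_0$, the atypical sectors therefore have total probability at most $N^{-10}$, and contribute at most $N^{-10}$ to $\mathcal C_\phi$ at any time. Sections IV–VI concern a typical sector.

## IV. Theory in the normal and super-radiant phases

Let $Z=S^z/N+m_c$ and $Q=\phi Z$. The exact Heisenberg equations are
$$\dot\phi=\omega_0\Pi,\qquad\dot\Pi=-w,\qquad\dot w=\omega_0^2\Pi-4g\omega_zY,\qquad\dot Y=\frac{\omega_z}{4g}w-2gQ,\tag{9}$$
$$\dot Q=\omega_0Z_m\Pi+2g\alpha_m^2Y+R .$$
Here $Z_m=(m_c-m)_+$ and $\alpha_m^2=16g^2(m^2-m_c^2)_+/\omega_0^2$ are numbers. The only nonlinear term is
$$R=\omega_0\Pi(Z-Z_m)+2g(\phi^2/N-\alpha_m^2)Y.$$

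Put $\eta=1/N$ in (N) and $\eta=1/\sqrt N$ in (S). Both $Z-Z_m$ and $\phi^2/N-\alpha_m^2$ are $\eta$ times a polynomial. In (N) this follows from $\xi=\phi$ and from $\mathbf S^2=j(j+1)$, which reads
$$Z-Z_m=\frac{X^2+Y^2+(\zeta+r)^2-m}{2Nm}.$$
In (S) it follows from $Z=\zeta/\sqrt N$, $\omega_0\phi=w-4gX$ and
$$X^2/N=m^2+(m-Y^2)/N-(\zeta/\sqrt N-m_c)^2 .$$
Consequently $\|R\|_*\lesssim\eta$ and $\|[R,\phi]\|_*\lesssim\eta$.

The vector $V=(\Pi,w,Y,Q)$ consists of polynomials and satisfies $\dot V=\mathsf LV+Re_4$. The eigenvalues of $\mathsf L$ are $\pm i\omega_+$ and $\pm i\omega_-$, where
$$(\omega_\pm^2-\omega_0^2)(\omega_\pm^2-\tilde\omega^2)=\omega_0^2\omega_z^2\min(1,m/m_c),\qquad\tilde\omega=\omega_z\max(1,m/m_c).$$
These are the usual polariton frequencies [6,8]. They are distinct and nonzero, uniformly over typical sectors. Hence $\int_0^te^{t'\mathsf L}dt'$ is bounded, and Duhamel's formula gives $\|\phi(t)-\phi\|_*\lesssim1+\eta t$. Writing
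$$[R(t),\phi]=[R,\phi](t)-[R(t),\phi(t)-\phi],$$
we find $\|[R(t),\phi]\|_\beta\lesssim\eta(1+\eta t)$.

The commutator $[V(t),\phi]$ solves the same linear system, with source $[R(t),\phi]e_4$ and initial value $(-2i,0,0,0)$. Integrating its first component gives
$$\|[\phi(t),\phi]+iG_m(t)\|_\beta\lesssim\eta t(1+\eta t),\tag{10}$$
$$G_m(t)=2\omega_0\sum_\pm\pm\frac{\omega_\pm^2-\tilde\omega^2}{\omega_+^2-\omega_-^2}\,\frac{\sin\omega_\pm t}{\omega_\pm}.$$
The harmonic response $G_m$ is bounded in typical sectors. Extended by continuity, it obeys $|G_m|\le2\omega_0t$ in every sector.

## V. Effective theory in the critical window

Let $\varepsilon=N^{-1/4}$ and $\Omega^2=\omega_0^2+\omega_z^2$. Now $Q=\varepsilon\xi\zeta$. We separate a slow pair $(q,p)$ from a fast pair $(w,u)$:
$$q=\xi-\frac{\varepsilon\omega_0}{\Omega^2}w,\qquad p=\frac\Pi2+\frac{2g}{\omega_z}Y,\qquad u=\omega_0^2\Pi-4g\omega_zY.\tag{11}$$
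Below, $\mathcal P$ stands for an unspecified polynomial. Equation (9) becomes
$$\dot q=\frac{\varepsilon p}M,\qquad\dot p=-\frac{\varepsilon\omega_0}{2m_c}\xi\zeta,\qquad\dot w=u,\qquad\dot u=-\Omega^2w+\varepsilon\mathcal P,\tag{12}$$
with $M=\Omega^2/(2\omega_0\omega_z^2)$. By Eq. (7), $[w,p]=i\omega_0\varepsilon^2\zeta/m_c$, and
$$[q,p]=i\varepsilon+\varepsilon^3\mathcal P,\qquad [q,B]=\varepsilon\mathcal P,\qquad[p,B]=\varepsilon\mathcal P\tag{13}$$
for every generator $B$.

We eliminate $\zeta$ with the identity $\mathbf S^2=j(j+1)$:
$$\zeta=-r+\frac{\varepsilon^2}{2m_c}(X^2+Y^2+\zeta^2-r^2-m),\qquad 4g\varepsilon X=-\omega_0q+\frac{\varepsilon\omega_z^2}{\Omega^2}w .$$
Thus $\zeta=\nu q^2-r+\text{const}\cdot\varepsilon qw+\varepsilon^2\mathcal P$, where $\nu=\omega_0/4\omega_z$. Since $m_c=m_0+O(\varepsilon^2)$,
$$\dot p=-\varepsilon U_r'(q)+\varepsilon^2W(q)w+\varepsilon^3\mathcal P,\qquad U_r(q)=\frac{\omega_0}{8m_0}(\nu q^4-2rq^2).\tag{14}$$
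Here $W$ is a polynomial in $q$ and $r$ whose form is not needed.

The effective theory is therefore the classical oscillator $h_r=p^2/2M+U_r(q)$. We write $y=(q,p)$ for its coordinates, $\Phi_\tau$ for its flow, $q_\tau=q\circ\Phi_\tau$, and $d\gamma_r\propto e^{-\beta h_r}dy$ for its Gibbs measure.

Let $A_k=k_1q+k_2p$, built from the operators in Eq. (11), and let $v=\frac14-m_0^2$. Appendix A shows that
$$\Big|\langle e^{iA_k}\rangle_j-\int e^{ik\cdot y}d\gamma_r\Big|\lesssim\varepsilon^{1/2}(1+|k|)^C,\tag{15}$$
and that, with relative error $\lesssim\varepsilon$,
$$P(j)\propto e^{-(r-s)^2/2v}\int e^{-\beta h_r}dy .\tag{16}$$
This leads us to define the scaling function
$$F_s(\tau)=\frac{\int(\partial_pq_\tau)^2\,e^{-\beta h_r-(r-s)^2/2v}\,dy\,dr}{\int e^{-\beta h_r-(r-s)^2/2v}\,dy\,dr}.\tag{17}$$
The quadratic part of the exponent in $(p,q^2,r)$ is negative definite, because $\beta\omega_zv/m_0=\beta\omega_z/\sinh\beta\omega_z<1$. The weight is therefore normalizable and has Gaussian tails in $r$.

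## VI. Rules for calculating the critical OTOC

The commutator $[q(t),q]$ is of order $\varepsilon$, so we need $q(t)$ to higher accuracy than that. We use the Weyl calculus for noncommuting operators [14] and adapt the proof of the long-time Egorov theorem [15].

Say that a family $T(k)$ has *order $n$* if it is $\varepsilon^n$ times a finite sum of terms of the following kind. Each term is a product of generators and unitaries $e^{i\vartheta A_k}$, $|\vartheta|\le1$, with coefficient polynomial in $k$ and $r$, possibly integrated over the $\vartheta$'s. Derivatives in $k$ preserve the order, by Duhamel's formula.

Conjugation by $e^{i\vartheta A_k}$ acts linearly on the generators, with norm at most $C(1+|k|)^C$. For $|k|\le1/\varepsilon$ this follows from Eq. (13). For larger $k$, the action is a spin rotation and a boson displacement, so its norm is at most $N^C(1+|k|)$, and $N\le|k|^4$. Moving all unitaries to one side and using Eq. (8), we obtain
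$$\|\partial_k^\alpha T(k)\|_*\lesssim\varepsilon^n(1+|k|)^{C_\alpha}.\tag{18}$$

Fix a parameter $\Gamma\ge\log N$. In this section and in Section VII B, $O(\varepsilon^n)$ means bounded by $C\Gamma^C\varepsilon^n$, in the norm $\|\cdot\|_*$ for operators. A *symbol* is a smooth function with
$$|\partial^\alpha f(y)|\le C_\alpha\Gamma^{C_\alpha}(1+|y|)^d,$$
where $d$ does not depend on $\alpha$. We can write $f(y)=(1+|y|^2)^{d+2}\int\tilde f(k)e^{ik\cdot y}dk$ with $\tilde f$ rapidly decreasing. Define
$$(\hat f,T)=\int\tilde f(k)(1-\Delta_k)^{d+2}T(k)\,dk,\qquad \mathrm{Op}(f)=(\hat f,e^{iA_k}).$$
This is the distributional pairing with the Fourier transform of $f$. Applying $-i\partial_k$ to $T$ multiplies $f$ by $y$, and multiplying $T$ by $ik$ differentiates $f$. In particular $\mathrm{Op}(q)=q$. By Eq. (18), $(\hat f,T)=O(\varepsilon^n)$ if $T$ has order $n$.

**1. Commutators.** For a polynomial $B$, Taylor's formula and Eq. (13) give
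$$e^{i\vartheta A_k}Be^{-i\vartheta A_k}=B+i\vartheta[A_k,B]+(\text{order }2).\tag{19}$$
For $B=q$ the right side is $q+\vartheta\varepsilon k_2+(\text{order }2)$. Therefore
$$[\mathrm{Op}(f),B]=O(\varepsilon),\qquad[\mathrm{Op}(f),q]=-i\varepsilon\,\mathrm{Op}(\partial_pf)+O(\varepsilon^2).\tag{20}$$

**2. Time evolution.** Suppose that $|\tau|\le\Gamma$ and that $f_\sigma=f\circ\Phi_\sigma$ is a symbol, uniformly for $|\sigma|\le|\tau|$. Then
$$\mathrm{Op}(f)(\tau/\varepsilon)=\mathrm{Op}(f_\tau)+O(\varepsilon^2).\tag{21}$$

To prove this, write $A=A_k$. We have
$$i[H,e^{iA}]=ie^{iA/2}\int_{-1/2}^{1/2}e^{i\vartheta A}\dot Ae^{-i\vartheta A}d\vartheta\;e^{iA/2}=ie^{iA/2}\dot Ae^{iA/2}+(\text{order }3),$$
because $\dot A=\varepsilon\mathcal P$ and the linear term in Eq. (19) integrates to zero.

Similarly, $(-i\partial_{k_1})^ne^{iA}$ is an integral over $[-\frac12,\frac12]^n$ of ordered products of $e^{i\vartheta_lA}qe^{-i\vartheta_lA}$, placed between two factors $e^{iA/2}$. The first-order term is proportional to $\sum_l\vartheta_l$ and integrates to zero. Thus
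$$e^{iA/2}q^ne^{iA/2}=(-i\partial_{k_1})^ne^{iA}+(\text{order }2),$$
and likewise for $p$. Inserting Eqs. (12) and (14) gives
$$i[H,\mathrm{Op}(f)]=\varepsilon\,\mathrm{Op}(\{f,h_r\})+\varepsilon^2\mathrm{Op}(W\partial_pf)\,w+O(\varepsilon^3).\tag{22}$$

The second term oscillates rapidly. To remove it, set
$$B_\sigma=\mathrm{Op}(f_\sigma)+\varepsilon^2\Omega^{-2}\,\mathrm{Op}(W\partial_pf_\sigma)\,u .$$
The equation for $\dot u$ shows that $\dot B_\sigma=\varepsilon\,\partial_\sigma B_\sigma+O(\varepsilon^3)$. So $B_{\tau-\varepsilon t}(t)$ has $t$-derivative $O(\varepsilon^3)$. Integrating from $0$ to $\tau/\varepsilon$ proves Eq. (21).

**3. Thermal averages.** For a real symbol $f$ and fixed $n$,
$$\langle\mathrm{Op}(f)^n\rangle_j=\int f^nd\gamma_r+O(\varepsilon^{1/4}),\qquad\|\mathrm{Op}(f)\|_\beta^2=\int f^2d\gamma_r+O(\varepsilon^{1/4}).\tag{23}$$

Indeed, the $\vartheta$-derivative of $e^{i\vartheta A_k}e^{i\vartheta A_l}e^{i(1-\vartheta)A_{k+l}}$ contains the factor $[A_k,e^{i\vartheta A_l}]$, so it has order 1 jointly in $(k,l)$. Iterating gives $\mathrm{Op}(f)^n=\mathrm{Op}(f^n)+O(\varepsilon)$.

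Let $D(k)$ be the difference in Eq. (15). Each of its derivatives is $\lesssim(1+|k|)^{C_\alpha}$. On unit balls we use the interpolation inequality $\|\partial^\alpha D\|_\infty\le C\|D\|_\infty^{1/2}\|D\|_{C^{2|\alpha|}}^{1/2}$. It gives $|\partial^\alpha D|\lesssim\varepsilon^{1/4}(1+|k|)^{C_\alpha}$, which proves the first formula.

For the second, let $\rho_a$ be the eigenvalues of $\rho_j$. For Hermitian $B$,
$$0\le\langle B^2\rangle_j-\|B\|_\beta^2=\tfrac12\sum_{a,b}|B_{ab}|^2(\sqrt{\rho_a}-\sqrt{\rho_b})^2\le\tfrac14\beta^2\langle\dot B^2\rangle_j .$$
For $B=\mathrm{Op}(f)$ the right side is $O(\varepsilon^2)$ by Eq. (22).

## VII. Calculation of the OTOCs

### A. The spin OTOC

Here we use the full state $\rho$. The operator $I_k=\boldsymbol\sigma_k\cdot\mathbf S/(Nm_*)$ is rotation invariant. It therefore commutes with $\mathbf S$ and is exactly conserved. Set
$$\delta_k=\tilde\sigma_k+I_k=\boldsymbol\sigma_k\cdot\Big(\mathbf n+\frac{\mathbf S}{Nm_*}\Big).$$
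The $y$ and $z$ components of the bracket are $Y/(m_*\sqrt N)$ and $\zeta/(m_*\sqrt N)$. In (N) and (C) the $x$ component is $X/(m_*\sqrt N)$. In (S) it is
$$\frac{w}{4gm_*\sqrt N}+\frac{\omega_0\,\mathrm{sgn}\,\phi}{4gm_*}\Big(\alpha_{m_*}-\frac{|\phi|}{\sqrt N}\Big).$$
The last bracket is bounded in modulus by $|\phi^2/N-\alpha_{m_*}^2|/\alpha_{m_*}$. By the identity for $X^2$ in Section IV, $\phi^2/N-\alpha_{m_*}^2$ is $N^{-1/2}$ times a polynomial. Hence $\|\delta_k\|_*\lesssim N^{-1/2}$ in (N) and (S), and $\|\delta_k\|_*\lesssim N^{-1/4}$ in (C).

For $k\ne l$ we have $[\boldsymbol\sigma_k\cdot\mathbf S,\boldsymbol\sigma_l]=[\boldsymbol\sigma_k\cdot\boldsymbol\sigma_l,\boldsymbol\sigma_l]$, which is bounded. So $[I_k,\tilde\sigma_l]$, $[I_k,I_l]$ and $[\delta_k,I_l]$ all have operator norm at most $C/N$. Conservation of $I_k$ and $I_l$ gives
$$[\tilde\sigma_k(t),\tilde\sigma_l]=[\delta_k(t),\delta_l]-[\delta_k,I_l](t)-[I_k,\tilde\sigma_l].$$
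For $k=l$ we use instead $[\tilde\sigma_k(t),\tilde\sigma_k]=[\delta_k(t)-\delta_k,\tilde\sigma_k]$. By Eq. (2), for all $t$,
$$\mathcal C_\sigma(t)\le C\big(\|\delta_1\|_*^4+N^{-2}+N^{-1}\|\delta_1\|_*^2\big).\tag{24}$$

### B. The boson OTOC in the critical window

Let $t=\tau/\varepsilon$ with $0\le\tau\le(\log N)^{3/4}$, and choose $\Gamma=(\log N)\exp[\tau(\log N)^{1/4}]$. By Eq. (B2), $q_\sigma$ is a symbol in typical sectors for $|\sigma|\le\tau$. Rules 1 and 2, with Eq. (2), give in the norm $\|\cdot\|_\beta$
$$[q(t),q]=-i\varepsilon\,\mathrm{Op}(\partial_pq_\tau)+O(\varepsilon^2),\qquad[q(\pm t),w]=O(\varepsilon).$$
Also $[w(t),w]=O(1)$ and $\phi=q/\varepsilon+\omega_0w/\Omega^2$. Hence $\varepsilon[\phi(t),\phi]=-i\,\mathrm{Op}(\partial_pq_\tau)+O(\varepsilon)$, and Rule 3 gives
$$\varepsilon^2\mathcal C_j(t)=\int(\partial_pq_\tau)^2d\gamma_r+O(\varepsilon^{1/4}).$$

Summing with the weights (16) produces a Riemann sum for Eq. (17) with spacing $\varepsilon^2$. Its error is $O(\varepsilon^2)$, since Eq. (B2) also controls $r$-derivatives. By the same bound, the atypical values of $r$ contribute at most $\int e^{C\tau|r|^{1/2}-cr^2}dr\le1/N$ to Eq. (17), for large $R_0$. We conclude that
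$$|N^{-1/2}\mathcal C_\phi(N^{1/4}\tau)-F_s(\tau)|\lesssim N^{-1/16}e^{C\tau(\log N)^{1/4}}.\tag{25}$$

For later times, choose instead $\Gamma=N^\gamma$ with $\gamma>0$ small, and let $\tau\le\Gamma$. Take a smooth $\chi$ equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Split the coordinate as $q=f+f^\sharp$, with $f^\sharp=q\,\chi(\Gamma h_r)$.

On the support of $f^\sharp$ we have $|q|\lesssim1$, and at each $q$ the allowed momenta have measure at most $C\Gamma^{-1/2}$. The density of $\gamma_r$ there is $\lesssim1$. Equation (2) and Rule 3 therefore give
$$\|\mathrm{Op}(f^\sharp)\|_*^4\lesssim\Gamma^{-1/2}+\Gamma^C\varepsilon^{1/4},$$
and this bound is preserved by time evolution.

By Eq. (B3), $f_\sigma$ is a symbol for $|\sigma|\le\Gamma$. Rules 1 and 2 then give $\|[\mathrm{Op}(f)(t),\xi]\|_\beta=O(\varepsilon)$. The exponents $C$ do not depend on $\gamma$, and $\xi=q+O(\varepsilon)$. So for small $\gamma$,
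$$\mathcal C_j(t)=N\|[\xi(t),\xi]\|_\beta^2\lesssim N^{1-\gamma/4},\qquad0\le t\le N^{1/4+\gamma}.\tag{26}$$

## VIII. Results and Discussion

Equation (24) gives the first result.

**Theorem 1 (spins).** In (N) and (S), $\sup_t\mathcal C_\sigma(t)\lesssim N^{-2}$. In (C), $\sup_t\mathcal C_\sigma(t)\lesssim N^{-1}$.

Averaging Eq. (10) over sectors, with the triangle inequality, gives the second.

**Theorem 2 (boson, away from the critical point).** Let $\eta=1/N$ in (N) and $\eta=1/\sqrt N$ in (S). For $0\le t\le1/\eta$,
$$\Big|\mathcal C_\phi(t)^{1/2}-\Big(\sum_jP(j)\,G_{j/N}(t)^2\Big)^{1/2}\Big|\lesssim\eta(1+t),$$
and the sum is bounded by a constant. In (N), Eqs. (2) and (8) also give $\mathcal C_\phi(t)\lesssim1$ for all $t$.

Equations (25), (B4) and (26) give the third.

**Theorem 3 (boson, critical window).** In (C) there are constants $c_0,\delta_0>0$ with the following properties.

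(a) For $0\le\tau\le c_0(\log N)^{3/4}$,
$$|N^{-1/2}\mathcal C_\phi(N^{1/4}\tau)-F_s(\tau)|\le N^{-1/20}.$$

(b) As $\tau\to\infty$, $\log F_s(\tau)=\kappa\tau^{4/3}+O(|s|\tau^{2/3}+\log\tau)$, where
$$\kappa=\frac34\left[\frac{\omega_0^4\,\omega_z^4}{2(\omega_0^2+\omega_z^2)^2\sinh^2(\beta\omega_z/2)}\right]^{1/3}.$$

(c) $\mathcal C_\phi(t)\le N^{1-\delta_0}$ for $0\le t\le N^{1/4+\delta_0}$.

Parts (a) and (b) fix the amplification time. For $0<\delta<\kappa c_0^{4/3}$, the OTOC first reaches $N^{1/2+\delta}$ at
$$t_\delta=(1+o(1))\,N^{1/4}\Big(\frac{\delta\log N}{\kappa}\Big)^{3/4}.$$
Since $\phi\sim N^{1/4}$, full saturation would mean $\mathcal C_\phi\sim N$. Part (c) shows that the super-exponential growth ends before this. It proves, for the DM, an analogue of the early ending seen numerically in Ref. [11].

These results confirm two qualitative findings of Ref. [8]. The growth is strongest at the critical point, and it is exponentially suppressed at low temperature. For the values $\omega_0=\omega_z=1$ used there, $\kappa=\frac38\sinh^{-2/3}(\beta/2)$.

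They do not support a description by a single rate $\lambda_L$. Theorem 1 excludes a term $N^{-1}e^{\lambda_Lt}$ in the spin OTOC of either phase. By Theorem 2, no growing correction to the boson OTOC reaches order one before $t\sim1/\eta$, up to logarithms. In the critical window, each sector with $r>0$ has a saddle with its own exponent, proportional to $\sqrt r$. The dominant sector moves outward as $r\propto\tau^{2/3}$, so the apparent rate increases with time. The limiting dynamics is integrable, so this growth is not a sign of chaos.

The theorems are asymptotic in $N$ at fixed temperature, and do not test the curves of Ref. [8] at a particular $N$. The constants $c_0$ and $\delta_0$ are not optimized. Beyond $\tau=c_0(\log N)^{3/4}$ we have only upper bounds.

## IX. Summary and Conclusion

We wrote the Dicke Hamiltonian as a sum of squares and used the resulting moment bounds to control its thermal OTOCs. The spin component along the mean field is close to a conserved operator and never scrambles. The boson responds harmonically for polynomially long times in both phases. At the critical point it behaves as a classical quartic oscillator with a random quadratic term, and its OTOC grows as $\exp[\kappa(t^4/N)^{1/3}]$.

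The proofs use the conservation of total spin by Eq. (1). Whether inhomogeneous couplings restore a true scrambling rate is left open.

## Appendix A: Equilibrium distribution of the slow variables

We prove Eqs. (15) and (16). Embed the spin in the Fock space of a boson $b$, with $n=b^\dagger b$, by
$$S^z=n-j,\qquad S^+=b^\dagger(2j-n)_+^{1/2}.$$
Extend $K$ to this space using the right side of Eq. (3). The unphysical subspace $n>2j$ is invariant. There $\zeta\ge m_c\sqrt N$, so it contributes at most $e^{-cN}$ to $\mathrm{Tr}\,e^{-\beta K}$.

Let $X_0+iY_0=\sqrt{2m_c}\,b^\dagger$. Define $w_0,q_0,p_0,u_0$ as before, with $X_0,Y_0$ in place of $X,Y$. Then $[q_0,p_0]=i\varepsilon$ and $[w_0,u_0]=2i\omega_0\Omega^2$ exactly, and the two pairs commute. Set
$$K_0=\frac{\omega_0}4\Pi^2+\frac{w_0^2}{4\omega_0}+\mu Y_0^2+\mu(\nu q_0^2-r)^2=K_\Omega+\frac{p_0^2}{2M}+\mu(\nu q_0^2-r)^2.$$
Here $K_\Omega=(w_0^2+u_0^2/\Omega^2)/4\omega_0$ is an oscillator of frequency $\Omega$, with partition function $Z_\Omega$. The remaining terms equal $h_r(q_0,p_0)+\mu r^2$, up to $\varepsilon^2$ times a polynomial in $q_0$ and $r$.

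Let $|y\rangle$ be the coherent states of $(q_0,p_0)$. We compare $\rho_j$ with the trial state
$$\rho_{\rm tr}=\int|y\rangle\langle y|\,d\gamma_r(y)\otimes e^{-\beta K_\Omega}/Z_\Omega .$$

First we show that $|\langle K-K_0\rangle|\lesssim\varepsilon$ in both states. Put $z=\varepsilon^2n=\zeta+r$. The inequality $|\sqrt x-\sqrt{x'}|\le|x-x'|/\sqrt{x'}$ gives
$$\|(X-X_0)\psi\|+\|(Y-Y_0)\psi\|\le C\varepsilon\|(1+|r|+z)^{3/2}\psi\|.\tag{A1}$$
The differences commute with $\xi$ and shift $n$ by one, so powers of $\xi$ and $1+z$ may be inserted on both sides. In $\rho_j$, Eq. (8) bounds the right side. In $\rho_{\rm tr}$, all moments of $q_0,p_0,w_0,u_0$ are $\lesssim1$. Thus $w-w_0$ and $Y-Y_0$ have root mean square $\lesssim\varepsilon$ in both states.

For the last square in $K$, use $z=\varepsilon^2(X_0^2+Y_0^2)/2m_c-\varepsilon^2/2$. It shows that $z-\nu q_0^2+\varepsilon^2/2$ is $\varepsilon$ times a sum of products of one of $\xi,\varepsilon X_0,\varepsilon Y_0$ with one of $w_0,Y_0$. The operators $\varepsilon X_0$ and $\varepsilon Y_0$ are bounded relative to $(1+z)^{1/2}$. By the weighted form of Eq. (A1), $\zeta-(\nu q_0^2-r)$ therefore also has root mean square $\lesssim\varepsilon$. Since $K$ and $K_0$ are sums of squares, the Cauchy–Schwarz inequality proves the claim.

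Next let $S_{\rm cl}$ denote entropy relative to $dy/2\pi\varepsilon$. The Berezin–Lieb inequalities [16] state that a mixture of coherent states with distribution $\gamma$ has entropy at least $S_{\rm cl}(\gamma)$. They also state that any state has entropy at most that of its Husimi distribution. Let $\gamma^H$ be the Husimi distribution of the slow mode in $\rho_j$, and set
$$\mathcal Z=Z_\Omega\,e^{-\beta\mu r^2}\int e^{-\beta h_r}\frac{dy}{2\pi\varepsilon}\ge N^{-C}.$$
The upper and lower symbols of $h_r(q_0,p_0)$ differ from $h_r$ by at most $C\varepsilon(1+|r|+q^2)$. The Gibbs variational principle for $\rho_{\rm tr}$, and subadditivity of entropy for $\rho_j$, give
$$\log\mathcal Z-\varepsilon'\le\log\mathrm{Tr}_j\,e^{-\beta K}\le\log\mathcal Z-D_{\rm KL}(\gamma^H\|\gamma_r)+\varepsilon',\qquad\varepsilon'\lesssim\varepsilon.\tag{A2}$$

Hence $D_{\rm KL}\lesssim\varepsilon$, and Pinsker's inequality gives $\|\gamma^H-\gamma_r\|_1\lesssim\varepsilon^{1/2}$. With $A^0_k=k_1q_0+k_2p_0$, we have
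$$\int e^{ik\cdot y}d\gamma^H=e^{-\varepsilon|k|^2/4}\langle e^{iA_k^0}\rangle_j,$$
$$e^{iA_k^0}-e^{iA_k}=i\int_0^1e^{i\vartheta A_k^0}(A_k^0-A_k)e^{i(1-\vartheta)A_k}d\vartheta .$$
By Eqs. (A1) and (18), the expectation of the second line is $\lesssim\varepsilon(1+|k|)^C$. This proves Eq. (15).

Finally, Eq. (3) reads $H=K-\omega_zj-\mu r^2-\mu m$ in this sector. By Stirling's formula, $d_je^{\beta\omega_zj+\beta\mu m}\propto e^{-(r-s)^2/2v}$ over typical sectors, with relative error $\lesssim\varepsilon^2$. Combining this with Eq. (A2) proves Eq. (16).

## Appendix B: Details of the classical oscillator

Let $\lambda_0^2=\omega_0^2\omega_z^2/(m_0\Omega^2)$, $x=\lambda_0\sqrt\nu\,q$ and $a=\lambda_0^2r$. With dots now denoting $\tau$-derivatives,
$$\ddot x=ax-x^3,\qquad E=\tfrac12\dot x^2-\tfrac12ax^2+\tfrac14x^4\propto h_r .$$
This equation is invariant under $(x,\dot x,a,\tau)\to(x/\ell,\dot x/\ell^2,a/\ell^2,\ell\tau)$. Choosing $\ell=(|E|+a^2)^{1/4}$ maps every orbit with $\ell>0$ into a fixed compact set.

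On that set the period $T$ is a complete elliptic integral. It is smooth and bounded below, except that it diverges at the separatrix $E=0$, $a>0$. For $a=1$ and small $E$, the standard expansion is
$$T=n_0\log(1/|E|)+O(1),\qquad\partial_E^nT=O(|E|^{-n})\quad(n\ge1),\tag{B1}$$
with $n_0=1$ for $E<0$ and $n_0=2$ for $E>0$.

**Derivatives of the flow.** Locally write $\Phi_\tau=\Phi_{\tau-nT}$, with the integer $n$ fixed so that $|\tau-nT|\le T/2$. Differentiating shows that, on the compact set and away from the separatrix, derivatives of order $|\alpha|$ are at most $C_\alpha(1+|\tau|)^{|\alpha|}$. Near the separatrix, Eq. (B1) and Gronwall's inequality over one period bound them by $C_\alpha[(1+|\tau|)/|E|]^{C_\alpha}$.

For $E\ge1+a^2$, undoing the scaling gives $|\partial^\alpha x_\tau|\le C_\alpha\ell(1+|\tau|)^{|\alpha|}$. For $E\le1+a^2$ we may instead scale by $(1+a^2)^{1/4}$ and apply Gronwall's inequality directly. For derivatives in $(q,p,r)$ we obtain
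$$|\partial^\alpha q_\tau|\le C_\alpha(1+|y|)(1+|r|)\,e^{C_\alpha(1+|r|)^{1/2}|\tau|}.\tag{B2}$$
Where $|h_r|\ge1/\Gamma$, we have $\ell\ge c\Gamma^{-1/4}$, and the polynomial bounds give
$$|\partial^\alpha q_\tau|\le C_\alpha(1+|y|)\big[\Gamma(1+|r|)(1+|\tau|)\big]^{C_\alpha}.\tag{B3}$$

**Growth of $F_s$.** We show that, as $\tau\to\infty$,
$$\log F_s(\tau)=\Psi+O(\log\tau),\qquad\Psi=\max_{r\ge0}\Big[\lambda_0\tau\sqrt r-\frac{(r-s)^2}{2v}\Big].\tag{B4}$$
For $s=0$ the maximum is at $r=(v\lambda_0\tau/2)^{2/3}$, and $\Psi=\frac34(v\lambda_0^4/2)^{1/3}\tau^{4/3}=\kappa\tau^{4/3}$. A nonzero $s$ changes $\Psi$ by $O(|s|\tau^{2/3})$. Below, $J=\partial x_\tau/\partial\dot x=M\partial_pq_\tau$, and $\lambda=\sqrt a$ when $a>0$.

*Upper bound.* Outside the region $a>0$, $|E|\le c\lambda^4$, scaling gives $|J|\le C\tau$. Inside it, scale to $a=1$. The variational equation $\ddot J=(1-3x^2)J$ gives
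$$\|D\Phi_\tau\|\le\exp\Big(|\tau|+\tfrac32\int x^2\Big)\le Ce^{|\tau|+C|\tau|/T},$$
since the integral of $x^2$ over one period is bounded.

If $|E|\le e^{-\tau}$, this is at most $Ce^\tau$ by Eq. (B1). Otherwise we use $\Phi_\tau=\Phi_{\tau-nT}$, together with $e^{T/2}\le C/|E|$ and $|n\,\partial_ET|\le C\tau/|E|$. In the original units,
$$|J|\le C\tau\min\big(e^{\lambda\tau},\lambda^4/|E|\big).$$

The part with $|E|\ge1$ therefore contributes $O(\tau^2)$ to $F_s$. For $|E|\le1$ the factor $e^{-\beta h_r}$ is bounded, and the area element is at most $C\lambda^{-1}\log(\lambda^4/|E|)\,dE$. Integrating $J^2$ gives at most $C\tau^2\lambda^3(1+\lambda\tau)e^{\lambda\tau}$. The remaining exponent is strongly concave in $r$, so the $r$ integral gives $F_s\le\tau^Ce^\Psi$.

*Lower bound.* We follow the saddle argument of Ref. [10]. Let $\lambda,\tau\ge2$ and $x_0=(\lambda/3\tau)^{1/2}$. Consider the orbits that satisfy $|x|,\ |\dot x|/\lambda\le x_0e^{-\lambda\tau/2}$ at time $\tau/2$. By Liouville's theorem their initial points fill an area $4\lambda x_0^2e^{-\lambda\tau}$. Their energies are bounded, so $e^{-\beta h_r}\ge c$.

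Since $|\ddot x|\le\lambda^2|x|$ whenever $|x|\le\lambda$, these orbits obey $|x|\le x_0$ on all of $[0,\tau]$. Then $\ddot J\ge(\lambda^2-\lambda/\tau)J$, and so $J\ge\sinh(\lambda\tau-1)/\lambda$. Integrating $J^2$ over these orbits, and over a unit interval of $r$ around the maximizer, gives $F_s\ge\tau^{-C}e^\Psi$. This proves Eq. (B4).
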